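\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}
\numberwithin{equation}{section}

\title{The vacuum seagull and its relatives:\\ all mass scales at any loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vacuum seagull is a 3-loop diagram for which the Symmetries of Feynman Integrals (SFI) group has an open orbit in parameter space. This property was used to evaluate it with 3 mass scales. We determine all irreducible Feynman diagrams with this property. They are the one-loop polygons, the 2- and 3-loop planar ladder propagators, and the vacuum necklaces made of one propagator and any number of ladders with at most 3 loops each. For each such necklace we find the group, the algebraic locus, and a line integral over simpler diagrams which needs no boundary value. We then evaluate the $L$-loop seagull with all of its $2L-1$ masses, exactly in the dimension $d$, as a finite sum of $(L-1)$-fold series. For $\Real d>3$ the series converge for all positive masses. In particular, the vacuum seagull with 5 mass scales is a sum of at most seven double series.
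\end{abstract}

\section{Introduction}

Integration by parts \cite{CT} and differential equations \cite{DE} apply to any Feynman integral, but how much they achieve depends on the diagram. The Symmetries of Feynman Integrals (SFI) method \cite{Kol} makes this dependence precise. It attaches to a diagram a Lie group $G$ which acts on the masses and kinematical invariants. Derivatives along the $G$-orbits are expressed through the integral itself and diagrams with one edge contracted. When the generic orbit has co-dimension 0 the whole gradient is obtained, and the method is called maximally effective.

Burda, Kol and Shir \cite{BKS} showed that this happens for the vacuum seagull, a ring made of one propagator and two bubbles. They found its group, its algebraic locus and a line integral, which they performed in general $d$ when two of the five masses vanish. Co-dimension 0 is also known for the bubble \cite{bubble}, the 2-loop vacuum diagram \cite{Kol,diameter}, the kite \cite{kite} and the triangle \cite{triangle}, while the propagator seagull has co-dimension 1 \cite{KS}. Each case required its own computation. Ref.~\cite{Kol} asked how $G$ follows from the graph and for which diagrams the method is effective, and we know of no general answer.

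The vacuum seagull with five masses can be computed numerically around $d=4$ \cite{Freitas,MR}. In general $d$, multiple hypergeometric series were derived from its Mellin--Barnes representation in \cite{GZF} and from a GKZ system in \cite{ZF}. Those series converge in parts of parameter space and have to be continued to reach the rest.

In this paper we address both the reach of the method and the evaluation. By the \emph{$\ell$-loop ladder} we mean the planar two-point diagram with two rails and $\ell-1$ rungs, so $\ell=1$ is the bubble and $\ell=2$ is the kite. A \emph{necklace} is obtained by joining $b\ge0$ ladders end to end at vertices and closing the chain with one propagator. The ladders are its \emph{beads}. A diagram is \emph{irreducible} if it neither factorizes nor admits a partial fraction decomposition (see Section~\ref{sec:general}). Our first result is the following.

\head{Classification} \emph{The SFI method is maximally effective for an irreducible diagram if and only if the diagram is}
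\begin{itemize}
\item[(a)] \emph{a one-loop polygon, or}
\item[(b)] \emph{the kite or the 3-loop ladder, or}
\item[(c)] \emph{a vacuum necklace whose beads have at most 3 loops each.}
\end{itemize}

The necklace with no beads is the tadpole. A single bead gives the 2-loop vacuum diagram, the tetrahedron or the prism. We call the necklace of $L-1$ bubbles the \emph{$L$-loop seagull}; $L=3$ is the diagram of \cite{BKS}. Our second result is formula (\ref{main}) for this diagram with $2L-1$ independent masses. It converges throughout the domain of positive masses when $\Real d>3$, and hence in particular near $d=4$.

The classification uses Vinberg's theory of homogeneous cones \cite{Vinberg}. For spaces of symmetric matrices defined by a pattern of zeros, the symmetry group and the homogeneous cases are known \cite{LM,Ishi,DKZ}. The space attached to a Feynman diagram is not given in this form, so we have to derive the form and then find the graphs which admit it. The evaluation combines the dispersive treatment of bubble insertions \cite{BBBB} with expansion by regions \cite{BS}, which we justify by cancelling overlap terms as in \cite{Jantzen}.

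Section~\ref{sec:general} sets up the method. In Section~\ref{sec:group} we determine the group from the graph and prove the classification. Section~\ref{sec:locus} treats the algebraic locus. Section~\ref{sec:solution} gives the line integral, the series and some checks, and Section~\ref{sec:summary} is a summary. One lemma is proved in the appendix.

\section{The SFI method for a general diagram}\label{sec:general}

\subsection*{Currents, squares and the group}

Consider a connected diagram $\Gamma$ with $L\geq1$ loops, $P$ propagators and $n$ external vertices, where $n=0$ or $n\ge2$. We work in Euclidean signature,
\begin{equation}
I(x)=\int\prod_{r=1}^L\frac{d^dl_r}{\pi^{d/2}}\ \prod_{e=1}^P\frac1{k_e^2+x_e}\,,\qquad x_e=m_e^2 .
\end{equation}
Regard the loop and external momenta as symbols which span a real vector space $C$. The external momenta are generic and span a subspace $E$, which has dimension $n-1$ when $n\geq2$. The edge currents $k_e$ span $C$, since each external momentum is a sum of edge currents. Scalar products of currents form $\Sym^2C$, and the space of squares is
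\begin{equation}
S=\Sp\{k_e^2\}+\Sym^2E\ \subset\ \Sym^2C .
\end{equation}
Following \cite{Kol,BKS,bubble}, $G$ is the group of invertible linear maps of $C$ which preserve $E$ and $S$. We denote its Lie algebra by $\g$. The parameter space is the dual $X=S^*$. A point $x$ takes the value $x_e$ on $k_e^2$, and on $\Sym^2E$ it gives minus the Euclidean invariants. Maximal effectiveness means that $G$ has an open orbit in $X$.

We call $\Gamma$ irreducible if two conditions hold.
\begin{itemize}
\item[(i)] The images of the $k_e$ in $C/E$ are non-zero and do not lie in the union of two complementary proper subspaces. In graph terms, there is no bridge and no cut vertex.
\item[(ii)] The $k_e^2$ are linearly independent modulo $\Sym^2E$.
\end{itemize}
If (i) fails the integral factorizes, and if (ii) fails it reduces by partial fractions. We assume both from now on.

\subsection*{The system of equations}

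We need the equations only for vacuum diagrams. For $A\in\g$ write $2k_e\cdot Ak_e=\sum_fM_{ef}k_f^2$. Invariance under the change of variables $l\to l+\epsilon Al$, together with $k_f^2=(k_f^2+x_f)-x_f$, gives
\begin{equation}\label{sfi}
\big(D_A-\chi(A)\big)I=J_A ,
\end{equation}
where
\begin{equation}
D_A=\sum_{e,f}M_{ef}\,x_f\,\partial_e,\qquad \chi(A)=d\,\tr_CA-\tr_SA,\qquad J_A=\sum_{e\ne f}M_{ef}\,\partial_eO_fI .
\end{equation}
Here $\partial_e=\partial/\partial x_e$, $\tr_SA=\sum_eM_{ee}$, and $O_fI$ is the diagram with edge $f$ contracted.

\section{SFI group and orbits}\label{sec:group}

\subsection*{The group from 3-edge cuts}

In this subsection and the next, $\Gamma$ is a vacuum diagram other than the tadpole.

A cycle $\gamma$ defines a linear function on $C$, with $k_e(\gamma)=\pm1$ on its edges and $0$ on the others. A pair of cycles defines a linear function on $\Sym^2C$,
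\begin{equation}\label{pair}
uv\ \mapsto\ \tfrac12\big[u(\gamma)v(\gamma')+u(\gamma')v(\gamma)\big].
\end{equation}
Two non-zero currents are proportional exactly when their edges form a 2-edge cut, and then they agree up to sign.

We recall the well-known fact that in any vacuum graph \emph{the squares of non-zero, pairwise non-proportional currents are linearly independent}. Indeed, contracting a bridge or one edge of a 2-edge cut does not change the remaining currents, so we may take the graph to be 3-edge-connected. By Menger's theorem each edge $e$ is then the only common edge of two cycles (for a self-loop take $\gamma=\gamma'=e$). For these cycles (\ref{pair}) is non-zero on $k_e^2$ and vanishes on all other squares.

Thus (ii) means that $\Gamma$ is 3-edge-connected. Two distinct 3-edge cuts share at most one edge, since otherwise their symmetric difference would be a 2-edge cut.

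For an edge $e$ define
\begin{equation}
W_e=\{v\in C:\ k_ev\in S\}.
\end{equation}
Let $\{e,f_i,g_i\}$, $i=1,\dots,\tau_e$, be the 3-edge cuts through $e$, oriented so that $k_e=k_{f_i}+k_{g_i}$. Suppose that $k_ev=\sum_fc_fk_f^2$, and set $k_e=0$. This produces the currents of $\Gamma$ with $e$ deleted. They are non-zero, and the only proportional pairs are the $\{f_i,g_i\}$. By independence, $c_{g_i}=-c_{f_i}$, and $c_f=0$ for every other $f\neq e$. Hence $k_eW_e$ lies in the span of $k_e^2$ and the elements
\[
k_{f_i}^2-k_{g_i}^2=k_e(k_{f_i}-k_{g_i}).
\]
These elements are independent and all belong to $k_eW_e$. We conclude that
\begin{equation}\label{rule}
W_e=\Sp\{k_e,k_{f_1},\dots,k_{f_{\tau_e}}\},\qquad \dim W_e=1+\tau_e,
\end{equation}
and by definition
\begin{equation}\label{galg}
\g=\{A:\ Ak_e\in W_e\ \text{for every edge }e\}.
\end{equation}

So the list of 3-edge cuts determines $\g$. If there are none, every $k_e$ is an eigenvector, and by (i) only the overall scaling survives. For the vacuum seagull the cuts are $\{1,2,3\}$ and $\{1,4,5\}$, with edge 1 the single propagator. Then (\ref{galg}) says that $A$ preserves the planes $\Sp\{k_1,k_2\}$ and $\Sp\{k_1,k_4\}$, which is the 5-dimensional algebra of \cite{BKS}.

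\subsection*{Nested cuts and necklaces}

Fix an edge $e$. Describe each 3-edge cut through $e$ by the set of vertices on the side of a chosen end of $e$. Write $c(Y)$ for the number of edges leaving a vertex set $Y$. For two such sets the standard uncrossing identity reads
\[
6=c(Y)+c(Y')=c(Y\setminus Y')+c(Y'\setminus Y)+2c_0 ,
\]
where $c_0$ counts the edges from $Y\cap Y'$ to the complement of $Y\cup Y'$. The edge $e$ is one of them, so $c_0\geq1$. If both differences were non-empty, the right side would be at least 8. Therefore the sets are nested.

The vertices thus split into blocks $B_0,\dots,B_{\tau_e}$. After reordering the cuts, $f_i$ and $g_i$ join $B_{i-1}$ to $B_i$, and $e$ joins the first block to the last. Each block is connected, because at most 4 edges leave it while at least 3 leave each of its components. Counting loops gives
\begin{equation}\label{loops}
L=1+\tau_e+\sum_iL(B_i).
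\end{equation}

Suppose now that $W_e=C$. By (\ref{rule}) and (\ref{loops}) every block is a tree. All vertices have valence at least 3, so the end blocks are single vertices, and each other block is a single vertex or a single edge. In the latter case each end of that edge meets one of $f_i,g_i$ and one of $f_{i+1},g_{i+1}$, since otherwise it would form a 2-edge cut with $e$. It is therefore a rung. We have shown that
\begin{equation}\label{neck}
W_e=C\quad\Longrightarrow\quad \Gamma\text{ is a necklace closed by }e .
\end{equation}

For a necklace choose the basis $y_0=k_e$, $y_i=k_{f_i}$, with the $f_i$ of each bead on one rail. The currents are $y_0$, $y_i$, $y_0-y_i$, and $y_i-y_{i+1}$ for each rung. Hence
\begin{equation}\label{Sneck}
S=\Sp\{y_0^2,\ y_i^2,\ y_0y_i,\ \text{and } y_iy_{i+1}\text{ for each rung}\}.
\end{equation}

\subsection*{The forest criterion}

We return to general diagrams. A \emph{forest order} on a basis $y_i$ of $C$ is a partial order $\preceq$ in which the nodes below any given node form a chain. Minimal nodes are roots and maximal nodes are leaves. The depth of a node $j$ is the number of nodes $i\preceq j$. We call $S$ a \emph{forest space} if, for some basis and forest order,
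\begin{equation}\label{forest}
S=\Sp\{y_iy_j:\ i\preceq j\}.
\end{equation}

\head{Criterion} \emph{$G$ has an open orbit in $X$ if and only if $S$ is a forest space in a basis in which $E$ is spanned by a downward closed set of nodes.}

\medskip
Necessity is proved in the appendix. For sufficiency, let $A_{ij}$ with $i\preceq j$ send $y_j$ to $y_i$ and the other basis vectors to zero. It preserves $S$ and $E$. Consider a point with
\begin{equation}\label{diag}
x(y_iy_j)=\rho_i\,\delta_{ij},\qquad \rho_i\ne0 .
\end{equation}
There $A_{ij}$ changes the coordinate $x(y_iy_j)$ at a non-zero rate and changes no other coordinate. The orbit through this point is therefore open.

In a forest space, $v^2\in S$ exactly when the support of $v$ is a chain. The maximal subspaces $F$ with $\Sym^2F\subset S$ are thus the spans of the chains from a root to a leaf. We call them \emph{branches}. The intersections of one branch with the others are initial segments of its chain, so they are nested.

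Let us apply this to a necklace. By (\ref{Sneck}), its maximal subspaces with $\Sym^2F\subset S$ are
\begin{equation}\label{branches}
\Sp\{y_0,y_i\}\ \text{ for each bubble},\qquad \Sp\{y_0,y_i,y_{i+1}\}\ \text{ for each rung}.
\end{equation}
Number the currents of one bead $y_1,\dots,y_\ell$. If $\ell\ge4$, the subspace $\Sp\{y_0,y_2,y_3\}$ meets its two neighbours in $\Sp\{y_0,y_2\}$ and $\Sp\{y_0,y_3\}$. These are not nested, so $S$ is not a forest space. If all beads have $\ell\le3$, then $S$ is a forest space with root $y_0$, ordered as follows:
\[
\text{bubble: } y_0\prec y_1,\qquad \text{kite: } y_0\prec y_1\prec y_2,\qquad \text{3-loop ladder: } y_0\prec y_2\prec y_1,y_3 .
\]

The same orders apply to the diagrams in (b), with $y_0$ the external momentum. A one-loop polygon has $S=\Sym^2C$, which is a single chain ending in the loop momentum. So every diagram in (a)--(c) is maximally effective. It remains to show that there are no others.

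\subsection*{Vacuum diagrams of co-dimension 0}

Let $\Gamma$ be a maximally effective vacuum diagram with $L\geq2$. Then $S$ is a forest space. Each $k_e$ is supported on a chain, so by (i) the forest is a single tree. We shall find an edge with $W_e=C$.

Let $F$ be a branch of dimension $r$ with leaf $z$. Some current $k_e$ has a non-zero $z$ component, and any such current lies in $F$. If $y_j\notin F$, the coefficient of $zy_j$ in $k_ev$ vanishes only when $v$ has no $y_j$ component. Therefore
\begin{equation}\label{WF}
W_e=F\quad\text{for every edge whose current has a $z$ component},
\end{equation}
and (\ref{rule}) gives $\tau_e=r-1$.

\head{A branch has $r\le3$} Otherwise there are blocks $B_0,\dots,B_3$. Take a cycle through $f_1,g_1$ within $B_0\cup B_1$ and a cycle through $f_3,g_3$ within $B_2\cup B_3$. They share no edge, so (\ref{pair}) vanishes on $S$. But it does not vanish on $k_{f_1}k_{f_3}\in\Sym^2F\subset S$, a contradiction.

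\head{A branch contains $r(r+1)/2$ edge currents} For $r\le2$ this follows at once from (\ref{rule}). For $r=3$ we have the five edges $e,f_1,g_1,f_2,g_2$. One of $k_{f_1},k_{g_1}$ has a $z$ component, say $k_{f_1}$. By (\ref{WF}) and (\ref{rule}), $f_1$ lies in a second 3-edge cut, whose currents are in $F$. That cut contains neither $e$ nor $g_1$, and it contains at most one of $f_2,g_2$. It therefore supplies a sixth edge.

\head{Some edge lies in all branches} By the last step, each $\Sym^2F$ is spanned by a subset of the basis $\{k_e^2\}$ of $S$. The intersection of these spaces is spanned by the intersection of the subsets. It is non-zero because it contains the square of the root. So some $k_e$ lies in every branch. The branches span $C$, and hence $W_e=C$.

\medskip
By (\ref{neck}) $\Gamma$ is a necklace, and we have seen that its beads must have $\ell\leq3$. This is case (c).

\subsection*{Diagrams with external legs}

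Let $\Gamma$ be maximally effective with $n\ge2$. If $L=1$ it is a polygon, so assume $L\ge2$.

Since $\Sym^2E\subset S$, the nodes of $E$ form a chain which starts at a root. By (i) the other $L$ nodes form a single subtree. Every $k_e$ is supported on this subtree and the nodes below it. As the $k_e$ span $C$, all $n-1$ nodes of $E$ lie below the subtree. The lowest node of the subtree then has depth $n$, and its other nodes have depth at least $n+1$.

In (\ref{forest}) a node $j$ contributes as many monomials as its depth. With (ii) this gives
\[
P=\dim S-\dim\Sym^2E\ \ge\ n+(L-1)(n+1).
\]
On the other hand, by (i) and (ii) every vertex has valence at least 3 when legs are counted. Thus $2P+n\ge3(P-L+1)$, or $P\le n+3(L-1)$. The two bounds force $n=2$.

Now join the two legs into an edge $e$. The resulting vacuum diagram is 3-edge-connected and has the same $C$ and $S$. The current $k_e$ spans the root, so $W_e=C$. The closed diagram is therefore a necklace with beads of at most 3 loops. There is only one bead, because $\Gamma$ has no cut vertex. This is case (b), and the classification is proved.

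\head{Number of diagrams and size of the group} The order of the beads does not affect the integral. Up to this order, the maximally effective $L$-loop vacuum diagrams correspond to the partitions of $L-1$ into parts of size at most 3. Their number is the integer nearest to $(L+2)^2/12$.

The identity component of $G$ fixes each of the finitely many branches (\ref{branches}), and $S=\sum_F\Sym^2F$. Hence
\begin{equation}\label{gneck}
\g=\{A:\ AF\subset F\ \text{for every branch }F\}.
\end{equation}
For a single bead with $\ell=1,2,3$ this has dimension $4$, $9$, $10$. For $b\ge2$ beads the line of $y_0$ is invariant and contributes one generator. Each bead then contributes $2$, $6$ or $8$ generators, against $2$, $5$ or $8$ propagators. So
\begin{equation}\label{dimG}
\dim G=P+(\text{number of kites}),\qquad b\ge2 .
\end{equation}
The equality $\dim G=P$ noticed in \cite{BKS} thus holds for all these necklaces when there are no kites.

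\section{Algebraic locus}\label{sec:locus}

From here on $\Gamma$ is a necklace of type (c) with $L\ge2$, and $x_0$ is the squared mass of its closing propagator. For a subspace $F$ with $\Sym^2F\subset S$, let $\Delta_F$ be the determinant of the bilinear form $x(uv)$ on $F$. For a plane it is $-\lambda/4$, where $\lambda$ is the K\"all\'en function of the three squared masses in the plane. For a 3-dimensional $F$ it is the Gram determinant of a tetrahedron whose edge lengths are the six masses in $F$.

\head{Homogeneous solution} Attach the branches one at a time, bead by bead. Each new branch meets the span of the earlier ones in an \emph{overlap}. The overlaps are the line of $y_0$, which occurs $b-1$ times, and the plane $\Sp\{y_0,y_2\}$ of each 3-loop ladder. All of them are $\g$-invariant.

By inclusion--exclusion, $\tr_CA$ is the sum of $\tr_FA$ over branches minus the sum over overlaps. The same holds for $\tr_SA$, with $\tr_FA$ replaced by $\tr_{\Sym^2F}A=(\dim F+1)\tr_FA$. Since $D_A\log\Delta_F=2\tr_FA$, the homogeneous part of (\ref{sfi}) is solved by
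\begin{equation}\label{I0}
I_0=\prod_{\text{branches}}\Delta_F^{\frac{d-1-\dim F}2}\ \Big/\prod_{\text{overlaps}}\Delta_F^{\frac{d-1-\dim F}2}\, .
\end{equation}
This has the clique-over-separator form familiar from Wishart distributions on graphs \cite{LM}.

\head{The locus} The algebraic locus \cite{locus} is the set where the orbit fails to be open. \emph{It is the union of the hypersurfaces $\Delta_F=0$ over all branches and overlaps.}

Each of these hypersurfaces is invariant, so the orbits in it are not open. Conversely, suppose that none of the determinants vanishes. The overlaps within each branch are nested and $x$ is non-degenerate on them. We can therefore orthogonalize the basis, starting from the smallest overlap, without changing any branch. This brings $x$ to the form (\ref{diag}), so its orbit is open.

\head{Solution on the locus} Choose an end loop of some bead, with loop current $z$. It has $r=2$ edges for a bubble and $r=3$ otherwise. For $z=y_1$ their currents are, up to sign,
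\[
k_i=z-a_i,\qquad (a_1,a_2)=(0,y_0)\quad\text{or}\quad (a_1,a_2,a_3)=(0,y_0,y_2).
\]
No other current involves $z$. Each difference $a_i-a_j$ is the current of an edge, which we denote by $ij$.

Let $F'=\Sp\{a_i\}$ and $F=F'+\mathbb Rz$, and assume $\Delta_{F'}\neq0$. Write the $x$-orthogonal projection of $z$ on $F'$ as $\sum_j\beta_ja_j$ with $\sum_j\beta_j=1$. Define
\begin{equation}
v=z-\sum_j\beta_ja_j=\sum_j\beta_jk_j,\qquad \rho=x(v^2)=\Delta_F/\Delta_{F'} .
\end{equation}
Here $\rho$ is the squared height of a simplex, as in the one-loop geometry of \cite{DD}.

By (\ref{gneck}), the map which sends $z$ to $v$ and the other basis vectors to zero belongs to $\g$. For this generator
\[
2k_i\cdot v=\sum_j\beta_j\big(k_i^2+k_j^2-(a_i-a_j)^2\big),\qquad x(k_iv)=\rho,\qquad \chi=d-r-1 .
\]
Equation (\ref{sfi}) becomes
\begin{equation}\label{one}
\Big(2\rho\sum_{i=1}^r\partial_i-(d-r-1)\Big)I=J,\qquad J=\sum_{i\ne j}\beta_j\,\partial_i\,(O_j-O_{ij})I .
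\end{equation}
On $\Delta_F=0$, at positive masses, the necklace is thus a linear combination of simpler diagrams:
\begin{equation}\label{alg}
I=-\frac{J}{d-r-1}\, .
\end{equation}

\section{Solution}\label{sec:solution}

Off the algebraic locus, (\ref{sfi}) gives the full gradient of $I/I_0$ in terms of contracted diagrams. Integrating it along a general path requires the value of $I$ at a base point. We now choose a path for which no such value is needed.

Take positive masses and $0<d<2$, so that all integrals converge. Let $x(u)$ be obtained from $x$ by adding $(u-1)\rho$ to each of the $r$ squared masses of the chosen loop. This shift changes $x(z^2)$ but neither $x(za_i)$ nor $x(a_ia_j)$. It leaves the $\beta_j$ fixed and replaces $\rho$ by $u\rho$. With $\eta=(d-r-1)/2<0$, equation (\ref{one}) reads
\[
\frac{d}{du}\Big[u^{-\eta}I(x(u))\Big]=\tfrac12\,u^{-\eta-1}J(x(u)).
\]

If $\rho\le0$, the masses stay positive for $0\le u\le1$, and the bracket vanishes at $u=0$.

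If $\rho>0$, they stay positive for $u\ge1$. In Schwinger parameters $I=\int d\alpha\,U^{-d/2}e^{-\alpha\cdot x}$. The spanning tree formula gives $U\ge(\alpha_1+\dots+\alpha_r)\,U'$, where $U'$ belongs to the diagram with the loop contracted. Hence $I(x(u))=O(u^{d/2-r})$ for large $u$. The bracket is $O(u^{(1-r)/2})$ and vanishes at infinity.

In both cases we obtain
\begin{equation}\label{line}
I(x)=\frac12\int_{u_0}^1du\ u^{-\frac{d-r+1}2}\,J(x(u)),\qquad
u_0=\begin{cases}0,&\rho\le0,\\ \infty,&\rho>0.\end{cases}
\end{equation}
This holds for every necklace of type (c). Other values of $d$ follow by analytic continuation.

\subsection{Solution with all mass scales}

We now specialize to the $L$-loop seagull and put $\nu=d/2$. If $Q$ is the squared momentum flowing around the ring, then
\begin{equation}\label{radial}
I=\frac1{\Gamma(\nu)}\int_0^\infty dQ\ Q^{\nu-1}\prod_{a=0}^{L-1}f_a(Q),
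\end{equation}
where one factor is the propagator and the others are bubbles. The integral converges for $1<\nu<3/2$ and is defined elsewhere by analytic continuation.

\head{Building blocks} For a bubble with masses $m,m'$ define the threshold and the asymmetry
\[
w=(m+m')^2,\qquad \delta=\frac{m-m'}{m+m'} .
\]
Its standard dispersion relation (see e.g.\ \cite{BBBB}) is
\begin{equation}\label{disp}
f(Q)=\int_w^\infty\frac{\sigma(t)\,dt}{t+Q},\qquad
\sigma(t)=c\,t^{1-\nu}\big[(t-w)(t-\delta^2w)\big]^{\nu-\frac32},\qquad c=\frac{\Gamma(\nu-1)}{\Gamma(2\nu-2)} .
\end{equation}
For $t>w$ we expand $\sigma(t)=\sum_{i\ge0}\sigma_i\,t^{\nu-2-i}$, with
\begin{equation}\label{sigma}
\sigma_i=c\,w^i\sum_{l=0}^i\frac{(\frac32-\nu)_{i-l}\,(\frac32-\nu)_l}{(i-l)!\;l!}\,\delta^{2l}.
\end{equation}
The moments $\mu(s)=\int_w^\infty\sigma(t)\,t^{s-1}dt$ are Euler integrals in the variable $w/t$:
\begin{equation}\label{mu}
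\mu(s)=2^{3-2\nu}\sqrt\pi\ w^{s+\nu-2}\,\frac{\Gamma(2-\nu-s)}{\Gamma(\frac32-s)}\ {}_2F_1\Big(2-\nu-s,\ \tfrac32-\nu;\ \tfrac32-s;\ \delta^2\Big).
\end{equation}
For the propagator $f=1/(Q+x_0)$ we set
\begin{equation}\label{muprop}
w=x_0,\qquad \mu(s)=x_0^{s-1},\qquad \sigma_i=0 .
\end{equation}
Finally, we abbreviate $\omega_h=\pi/\sin(h\pi\nu)$.

\head{The formula} \emph{Label the $L$ factors so that $w_0\le w_1\le\dots\le w_{L-1}$, and let $h\nu\notin\mathbb Z$ for $h=1,\dots,L$. Then}
\begin{equation}\label{main}
I=\frac1{\Gamma(\nu)}\sum_{j=0}^{L-1}(-1)^j\sum_H\omega_1^{|H|}\,\omega_{|H|+1}\sum_{\{i_a\}}\mu_j(s)\prod_{a\in H}\sigma_{a,i_a}\prod_{\substack{a<j\\ a\notin H}}\mu_a(i_a+1)\prod_{a>j}\mu_a(-i_a).
\end{equation}
\emph{Here $H$ runs over the subsets of the bubbles with label $a<j$, there is one index $i_a\ge0$ for each $a\ne j$, and}
\begin{equation}\label{s}
s=\nu+|H|(\nu-1)-j-\sum_{a<j}i_a+\sum_{a>j}i_a .
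\end{equation}
\emph{The formula holds, with absolutely convergent series, for all positive masses if $\Real d>3$. If the thresholds $w_a$ are distinct it holds for $\Real d>1$.}

\medskip
The convergence is locally uniform in $d$. The Laurent expansion around $d=4$ can therefore be taken term by term. We derive the formula in three steps.

\head{Expansions of one factor} For a bubble, split the moment integral at any $R>w$:
\begin{equation}\label{split}
\mu(s)=\int_w^R\sigma(t)\,t^{s-1}dt+\sum_{l\geq0}\frac{\sigma_l\,R^{s+\nu-2-l}}{2-\nu+l-s}\, .
\end{equation}
This continues $\mu$ to all $s$ for $\Real\nu>1/2$. For $\nu\notin\mathbb Z$ it gives $\mu(-i)=O(w^{-i})$ and $\mu(i+1)=O(R^i)$, and we also have $\sigma_i=O(R^i)$. These bounds are locally uniform in $\nu$. We claim that
\begin{align}
f=f^<&:=\sum_{i\ge0}(-1)^i\mu(-i)\,Q^i &&(Q<w),\label{small}\\
f=f^>&:=\sum_{i\ge0}(-1)^i\Big[\mu(i+1)\,Q^{-i-1}-\omega_1\sigma_i\,Q^{\nu-2-i}\Big] &&(Q>w).\label{large}
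\end{align}
The first is the geometric expansion of (\ref{disp}). For the second, split (\ref{disp}) at $R\in(w,Q)$. Below $R$, expand in $t/Q$. Above $R$, insert the series for $\sigma$ and use, with $\beta=\nu-1-l$,
\[
\int_R^\infty\frac{t^{\beta-1}dt}{t+Q}=\frac{\pi Q^{\beta-1}}{\sin\pi\beta}-\sum_{i\geq0}(-1)^iQ^{-i-1}\frac{R^{\beta+i}}{\beta+i}\, .
\]
By (\ref{split}), the coefficient of $(-1)^iQ^{-i-1}$ adds up to $\mu(i+1)$. Both expansions also hold for the propagator.

For a series $g=\sum g_\beta Q^\beta$ write $\langle g\rangle_R=\sum g_\beta R^{\beta+1}/(\beta+1)$ for its termwise primitive. By (\ref{disp}), the Mellin transform of $f$ is $\pi\mu(s)/\sin\pi s$ for small positive $\Real s$. Splitting it at $R<w<R'$ gives
\begin{equation}\label{mellin}
\int_R^{R'}Q^{s-1}f\,dQ=\frac{\pi\mu(s)}{\sin\pi s}-\langle Q^{s-1}f^<\rangle_R+\langle Q^{s-1}f^>\rangle_{R'} .
\end{equation}
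This identity extends meromorphically to all $s$, and it holds for the propagator as well.

\head{Distinct thresholds} Start with $1<\nu<3/2$. Choose
\[
0<R_0<w_0<R_1<w_1<\dots<w_{L-1}<R_L
\]
and define
\[
\Phi_j=\Big\langle Q^{\nu-1}\prod_{a<j}f_a^>\prod_{a\ge j}f_a^<\Big\rangle_{R_j},\qquad j=0,\dots,L .
\]
The denominators in $\Phi_j$ lie in $h\nu+\mathbb Z$ with $1\le h\le L$. They are bounded away from zero, so these series converge absolutely.

The parts of the integral (\ref{radial}) below $R_0$ and above $R_L$ equal $\Phi_0$ and $-\Phi_L$. On $[R_j,R_{j+1}]$ replace $f_a$ by $f_a^>$ for $a<j$ and by $f_a^<$ for $a>j$. These series converge absolutely and uniformly there. Each term has the form $Q^{s-1}f_j$ with $s$ given by (\ref{s}), where $H$ records the factors in which the second term of (\ref{large}) was taken. By (\ref{mellin}) the interval contributes
\[
T_j-\Phi_j+\Phi_{j+1},
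\]
where $T_j$ collects the terms $\pi\mu_j(s)/\sin\pi s$. The series $T_j$ converges absolutely, being a termwise combination of three series which do.

All the $\Phi_j$ cancel in the total, so $\Gamma(\nu)I=\sum_jT_j$. The expansion coefficients carry the sign $(-1)^{|H|+\sum i_a}$, while
\[
\frac{\pi}{\sin\pi s}=(-1)^{|H|+j+\sum i_a}\,\omega_{|H|+1}.
\]
This gives (\ref{main}). All estimates are locally uniform in the connected domain $\Real\nu>1/2$, $h\nu\notin\mathbb Z$, so the formula holds throughout it.

The same argument allows one line of any bubble to be massless ($\delta^2=1$), provided $\Real\nu>1$. In this way it also covers the 3 mass scale sector of \cite{BKS}.

\head{Coinciding thresholds} Let $\Real\nu>3/2$, and fix the asymmetries $\delta_a$, with $\delta_a^2<1$. For a bubble put $\hat\sigma_i=w^{-i}\sigma_i$ and $\hat\mu(s)=w^{2-\nu-s}\mu(s)$. These do not depend on $w$.

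By (\ref{sigma}), $\hat\sigma$ is a convolution of two absolutely summable sequences, so $\sum_i|\hat\sigma_i|<\infty$. By (\ref{mu}),
\[
\hat\mu(s)=2^{3-2\nu}\sqrt\pi\,\sum_{l\ge0}\frac{(\frac32-\nu)_l\,\delta^{2l}}{l!}\ \frac{\Gamma(l-s+2-\nu)}{\Gamma(l-s+\frac32)} .
\]
Let $s$ run over a class $s_0+\mathbb Z$ with $s_0+\nu\notin\mathbb Z$. All classes which occur for bubbles in (\ref{main}) are of this kind. By Stirling's formula and the reflection formula, the ratio of Gamma functions is $O\big((1+|l-s|)^{1/2-\Real\nu}\big)$. Hence $\sum_s|\hat\mu(s)|<\infty$ over the whole class.

Up to fixed powers of the thresholds, a term of (\ref{main}) is a product of hatted coefficients times
\[
\prod_{a<j}(w_a/w_j)^{i_a}\prod_{a>j}(w_j/w_a)^{i_a}\ \le\ 1 .
\]
The propagator has hatted coefficient 1. If $j$ labels the propagator, every index belongs to a bubble and the hatted series is summable. If $j$ labels a bubble, sum first over the index of the propagator. This sum is bounded by $\sum_s|\hat\mu_j(s)|$, and the remaining sums converge.

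The series thus has a summable majorant which is uniform as thresholds merge, and locally uniform in $\nu$. Since $I$ is continuous in the positive masses, (\ref{main}) extends to coinciding thresholds, taken in any order.

\head{The vacuum seagull with 5 mass scales} Use the labels of \cite{BKS}: the propagator has squared mass $x_1$, bubble $A$ has masses $m_2,m_3$, and bubble $B$ has masses $m_4,m_5$. Formula (\ref{main}) consists of four, five or seven double series, according to whether $m_1$ lies below, between or above $m_2+m_3$ and $m_4+m_5$. For $m_2+m_3\le m_4+m_5\le m_1$ it reads
\begin{align}
\Gamma(\nu)\,I={}&\ \omega_1\sum_{i,k\ge0}x_1^{-k-1}\,\mu_B(-i)\,\mu_A(\nu+i+k)\nonumber\\
&-\omega_1\sum_{i,k\ge0}x_1^{-k-1}\Big[\mu_A(i+1)\,\mu_B(\nu-1-i+k)+\omega_2\,\sigma_{A,i}\,\mu_B(2\nu-2-i+k)\Big]\nonumber\\
&+\omega_1\,x_1^{\nu-1}\Big[\varphi_A\varphi_B+\omega_2\,(\sigma_A\varphi_B+\varphi_A\sigma_B)+\omega_1\omega_3\,\sigma_A\sigma_B\Big].\label{five}
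\end{align}
In the last line $\sigma_a$ stands for $\sigma_a(x_1)$, and $\varphi_a=\sum_{i\geq0}\mu_a(i+1)\,x_1^{-i-1}$.

\subsection{Checks}

\head{Algebraic locus} For the vacuum seagull, (\ref{I0}) is proportional to $x_1^{1-d/2}(\lambda_{123}\lambda_{145})^{(d-3)/2}$, where $\lambda_{ijk}=\lambda(x_i,x_j,x_k)$. The locus is $x_1\lambda_{123}\lambda_{145}=0$. At $m_1=m_4+m_5$ we have $\beta_5=m_4/m_1$ and $\beta_4=m_5/m_1$, and (\ref{alg}) gives
\[
(d-3)I=\frac{m_4}{m_1}\,\partial_4(O_1-O_5)I+\frac{m_5}{m_1}\,\partial_5(O_1-O_4)I .
\]
In our signature $-\partial_e$ squares propagator $e$. All three statements then agree with \cite{BKS}.

\head{One mass scale} The last term of (\ref{five}) contributes to $I$ the homogeneous solution $x_1^{1-\nu}(\lambda_{123}\lambda_{145})^{\nu-3/2}$, with coefficient
\[
\frac{c^2\omega_1^2\omega_3}{\Gamma(\nu)}=\frac{\Gamma(2-\nu)^2\,\Gamma(\nu-1)^4\,\Gamma(3\nu-4)\,\Gamma(5-3\nu)}{\Gamma(\nu)\,\Gamma(2\nu-2)^2}\, .
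\]
This is the value at $x=(1,0,0,0,0)$ given in \cite{BKS}, up to their overall normalization $-e^{-3(d-4)\gamma_E/2}$.

\head{Leading pole with five masses} Set $\nu=2-\epsilon$. Then $\omega_h\simeq-1/(h\epsilon)$, and by (\ref{split}) $\mu(k-h\epsilon)\simeq\sigma_k/((h+1)\epsilon)$ for integer $k\ge0$. For $k<0$ there is no pole. At $\epsilon=0$ we have $\sigma_0=1$ and $\sigma_1=-(m^2+m'^2)$.

Write $\sigma_A\sigma_B=\sum_k\Pi_kx_1^{-k}$ at $\epsilon=0$. The coefficients of $\epsilon^{-3}$ in the three lines of (\ref{five}) are
\[
-\frac12\sum_{k\ge2}\sigma_{A,k}\,x_1^{1-k},\qquad
\sum_{k\ge2}\Big(\frac{\Pi_k}3-\frac{\sigma_{B,k}}2\Big)x_1^{1-k},\qquad
x_1\Big(\frac{\sigma_A+\sigma_B}2-\frac{\sigma_A\sigma_B}3-1\Big).
\]
All terms with $k\ge2$ cancel, and we are left with
\begin{equation}
I=-\frac{2x_1+x_2+x_3+x_4+x_5}{6\,\epsilon^3}+O(\epsilon^{-2}),
\end{equation}
in agreement with Eq.~(3.17) of \cite{MR}.

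\section{Summary}\label{sec:summary}

\begin{itemize}
\item The SFI algebra of any irreducible vacuum diagram is determined by its 3-edge cuts, through (\ref{rule}) and (\ref{galg}).

\item We found all irreducible diagrams, at any loop order and with any number of legs, for which the method is maximally effective. Beyond one loop, the only ones with external legs are the kite and the 3-loop ladder. The vacuum ones are the necklaces with beads of at most 3 loops.

\item For all these necklaces we obtained the algebra (\ref{gneck}), the homogeneous solution (\ref{I0}), the algebraic locus, and the line integral (\ref{line}), which needs no boundary value.

\item We evaluated the $L$-loop seagull with $2L-1$ masses in (\ref{main}). This extends the result of \cite{BKS} from 3 mass scales to all 5, and from 3 loops to any number. Unlike the series of \cite{GZF,ZF}, it covers all positive masses for $\Real d>3$.
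\end{itemize}

The classification concerns the SFI group as defined by linear variations of the currents. It does not exclude reductions of other diagrams by more general integration by parts identities. For necklaces which contain a kite or a 3-loop ladder we have the line integral but no explicit series.

\appendix
\section{Appendix}

\subsection*{Necessity of the forest criterion}

We use one external result \cite{Vinberg}. \emph{The identity component of a real linear algebraic group is a product $TK$, where $K$ is a compact subgroup and $T$ is a connected subgroup which is triangular in some real basis.} The argument below follows the usual lines of the theory of homogeneous cones. Assume that $G$ has an open orbit in $X$, and let $N=\dim C$.

\head{Transitivity} Let $\Omega\subset S$ be the open convex cone of positive definite elements. It is non-empty because it contains $\sum_ek_e^2$. The map $\Omega\to X$ which sends $q$ to the function $s\mapsto\tr(q^{-1}s)$ commutes with $G$. Its differential is minus the positive definite form $\tr(q^{-1}s\,q^{-1}s')$, so it is a local diffeomorphism.

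The points of $X$ with open orbit form a non-empty Zariski open set, which is dense. Hence the identity component of $G$ has an open orbit in $\Omega$. The group acts by isometries of the form above. This orbit therefore contains a ball of fixed radius around each of its points, so it is also closed, and it equals $\Omega$.

Averaging over $K$ gives a point $q_0\in\Omega$ fixed by $K$. Thus $Tq_0=\Omega$, and the Lie algebra $\mathfrak t$ of $T$ satisfies
\begin{equation}\label{trans}
\mathfrak t\cdot q=S\qquad\text{for every }q\in\Omega .
\end{equation}

\head{A flag of squares} $T$ has a fixed point in every non-empty closed invariant subset of a projective space on which it acts with real eigenvalues. To see this, take a chain of subalgebras of $\mathfrak t$, each an ideal of co-dimension 1 in the next. Suppose that a line is fixed by one of them, and let $A$ be the next generator. The image of the line under $e^{uA}$ converges as $u\to\infty$, and the limit is fixed by the next subalgebra.

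We now build a $T$-invariant flag $0=C_0\subset C_1\subset\dots\subset C_N=C$. Given $C_{i-1}$, consider the lines in $C/C_{i-1}$ whose square lies in the image of $S$. They form a closed invariant set, which is non-empty because the $k_e$ span $C$. A fixed line defines $C_i$.

Choose a basis $u_i$ adapted to the flag with $q_0=\sum_iu_i^2$. By construction, $S$ contains an element $s_i\in u_i^2+C_{i-1}C$. By (\ref{trans}), $s_i=A_i\cdot q_0$ for some triangular $A_i\in\mathfrak t$. Comparing coefficients of the $u_j^2$ shows that the $i$th diagonal entry of $A_i$ is $1/2$ and that the later ones vanish. The diagonals of elements of $\mathfrak t$ therefore fill $\mathbb R^N$.

\head{The order} Take $A_*\in\mathfrak t$ with diagonal $(3,3^2,\dots,3^N)$, and let $y_i\in C_i$ be its eigenvectors. The monomials $y_iy_j$ have distinct eigenvalues, so $S$ is spanned by monomials. It contains every $y_i^2$, because it contains a positive definite element. Write $i\preceq j$ when $i\le j$ and $y_iy_j\in S$.

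The map $A\mapsto A\cdot\sum_iy_i^2$ is injective on triangular matrices. By (\ref{trans}), $\mathfrak t$ thus contains the map $A_{ij}:y_j\mapsto y_i$ whenever $i\preceq j$. Since $A_{ij}$ preserves $S$,
\[
i\preceq j\ \text{ and }\ y_jy_l\in S\quad\Longrightarrow\quad y_iy_l\in S .
\]
For $l\succeq j$ this says that $\preceq$ is transitive. For $l\preceq j$ it says that the nodes below $j$ form a chain. Hence $S$ is a forest space.

Finally, $E$ is invariant under $A_*$, so it is spanned by nodes. It is also invariant under the $A_{ij}$, so this set of nodes is downward closed.

\end{document}
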